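\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}
\newcommand{\dvol}{d\mathrm{vol}}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{$\hA$-genus, Collapsing and the Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Lott's vanishing theorems for the $\hA$-genus under a
lower curvature bound. One estimate for a scalar eigenfunction replaces
convergence theory, boundary index theory and the analysis of singular orbits.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives simpler proofs of the two main results of Lott \cite{Lott},
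Propositions 1 and 3 there. Both generalize the fact that the $\hA$-genus of a
closed spin manifold of positive dimension vanishes if the sectional curvature
$K$ is nonnegative. The first allows a small amount of negative curvature. We
state it with the explicit dependence on $\Lambda$ which our proof gives.

\begin{proposition}[Lott] \label{prop1}
For each $n \ge 1$ there is a $c(n) > 0$ with the following property. Let
$\Lambda > 0$, and let $M$ be a connected closed Riemannian spin $n$-manifold
satisfying
\begin{equation}
- c(n) \, (1+\Lambda)^{-n/2} \le K \cdot \diam(M)^2 \le \Lambda .
\end{equation}
Then $\hA(M) = 0$.
\end{proposition}

The second result, whose proof takes up the larger part of \cite{Lott},
concerns collapse onto an orbit space.

\begin{definition}
We say that $M$ collapses with curvature bounded below and diameter bounded
above if it carries a sequence of metrics with $K \ge -1$ whose diameters stay
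bounded and whose volumes tend to zero.
\end{definition}

\begin{proposition}[Lott] \label{prop2}
Let a compact Lie group $G$ act isometrically on connected closed Riemannian
manifolds $(Z, g_Z)$ and $(N, g_N)$, where $N$ has $K \ge 0$. Assume that every
orbit of the diagonal action on $Z \times N$ is principal, and that a principal
stabilizer $H$ of the action on $Z$ is not transitive on $N$. For $t \in (0,1]$,
let $g_t$ be the metric on $M = (Z \times N)/G$ induced by $g_Z + t^2 g_N$.
\begin{enumerate}
\item[1.] After one fixed rescaling, the metrics $g_t$ collapse $M$ with
curvature bounded below and diameter bounded above as $t \to 0$. The
Gromov--Hausdorff limit of $(M, g_t)$ is $Z/G$.
\item[2.] If $M$ is spin, its $\hA$-genus is zero.
\end{enumerate}
\end{proposition}

Two special cases were pointed out in \cite{Lott}.
\begin{enumerate}
\item[1.] Let $P$ be a principal $G$-bundle over a connected closed manifold and
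let $\dim N > 0$. Take $Z$ to be a component of $P$, and replace $G$ by the
subgroup preserving $Z$. Then $\hA(P \times_G N) = 0$ whenever $P \times_G N$ is
spin. This is the vanishing statement of \cite[Proposition 2]{Lott}.
\item[2.] Taking $N = G$ to be a circle gives the theorem of Atiyah and
Hirzebruch \cite{AH}. Like Lott, we quote this classical case. It is used once,
when $N/H$ is flat.
\end{enumerate}

The proofs differ from those of \cite{Lott} in three places.

First, Lott proves Proposition \ref{prop1} by passing to a $C^{1,\alpha}$ limit
of metrics and a limit of harmonic spinors. We bound the integral of the
curvature directly.

Second, when the generic fiber $N/H$ of $M \to Z/G$ is not flat, Lott cuts out a
neighborhood of the singular fibers. He estimates its scalar and mean curvatures
following Lewkowicz \cite{Lew}, and then applies the Atiyah--Patodi--Singer
theorem and an orbifold version of the Bismut--Cheeger adiabatic limit formula.
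We use only that the singular fibers lie in a set of measure zero. If
$\hA(M) \ne 0$, the curvature of the generic fibers pushes the lowest
eigenfunction of the conformal Laplacian onto this set, and the Sobolev
inequality forbids such concentration.

Third, when $N/H$ is flat, Lott builds a finite cover with a torus action over
the regular part of $Z/G$ and extends both across the singular strata. We obtain
the cover and the action globally, from a parallel vector field on a finite
cover of $N$.

The division into two cases, and the plan of finding a circle action in the flat
case, are Lott's. The metrics $g_t$ go back to Cheeger \cite{Che}. The following
work is also closely related.
\begin{enumerate}
\item[1.] Combining the Bochner method with uniform Sobolev inequalities is a
technique of Gallot; see \cite{Ber, Gal}. Kapovitch and Lott
\cite[Section 2.1]{KL} use the Poincar\'e inequality to show that, under almost
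nonnegative scalar curvature and a lower Ricci bound, the length of a harmonic
spinor is nearly constant and does not concentrate on small sets. Lemma
\ref{eigen} below is a variant of this, with the spinor replaced by the
eigenfunction used by Kazdan and Warner \cite{KW}.
\item[2.] Lawson and Yau \cite{LY} obtain positive scalar curvature from
nonabelian symmetry, which corresponds to $N = G$. Cavenaghi, e Silva and
Speran\c{c}a \cite{CSS} simplify their proof by using Cheeger's metrics. Both
arguments estimate the curvature at or near singular orbits.
\item[3.] Chen, Ge and Han \cite{CGH} prove that $\hA(M) = 0$ for closed spin
manifolds with almost nonnegative Ricci curvature and infinite fundamental group.
It is reported in \cite{KL} that Cabezas-Rivas and Wilking have proved vanishing
under almost nonnegative sectional curvature with no upper curvature bound. We
have not seen that proof, and we use neither result.
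\end{enumerate}

\section{Proof of Proposition \ref{prop1}}

We refer to \cite{Pet} for standard Riemannian geometry and to \cite{Bre} for
the slice and principal orbit theorems. We write $R$ for the scalar curvature
and $\mu$ for the Riemannian measure normalized to have total mass one. The
norms $\| \cdot \|_p$ are taken with respect to $\mu$. The following facts about
a connected closed manifold $M$ of dimension $n$ will be quoted.
\begin{enumerate}
\item[(A)] If $M$ is spin then $\hA(M)$ is an integer. It vanishes if $M$ has a
metric with $R > 0$ \cite{Lic}, or if $M$ has a nontrivial smooth circle action
\cite{AH}.
\item[(B)] (Bishop--Gromov) If $\Ric \ge -(n-1)$ and $\diam(M) \le D$ then
$\vol(M) \le C(n,D)$, and every ball of radius $r$ has $\mu$-measure at least
$c(n,D,r) > 0$.
\item[(C)] (Sobolev inequality \cite{Gal, MS}) If $n \ge 3$, $\Ric \ge -(n-1)$
and $\diam(M) \le D$ then every smooth function $f$, with mean
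$\bar f = \int_M f \, d\mu$, satisfies
\[
\| f - \bar f \|_{\frac{2n}{n-2}} \le C(n,D) \, \| df \|_2 .
\]
\end{enumerate}
Since $\mu$ is normalized, (C) requires no lower bound on the volume.

Both propositions rest on the next lemma. By (A), its last hypothesis holds
whenever $M$ is spin and $\hA(M) \ne 0$.

\begin{lemma} \label{eigen}
Let $(M,g)$ be connected and closed, of dimension $n \ge 3$, with
$\diam(M) \le D$ and $K \ge -\kappa$ for some $\kappa \in (0,1]$. Put
$S = R + n(n-1)\kappa \ge 0$. Assume that no metric conformal to $g$ has
positive scalar curvature. Then there is a smooth function $u$ with
$\|u\|_2 = 1$ such that
\begin{equation} \label{energy}
\int_M \left( |du|^2 + S u^2 \right) d\mu \le n(n-1)\kappa
\end{equation}
and
\begin{equation} \label{spread}
\| u - 1 \|_{\frac{2n}{n-2}}^2 \le C(n,D) \, \kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be the lowest eigenvalue of the conformal Laplacian
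$\frac{4(n-1)}{n-2} \, d^*d + R$, and let $u > 0$ be its eigenfunction with
$\|u\|_2 = 1$. The metric $u^{4/(n-2)} g$ has scalar curvature
$\lambda u^{-4/(n-2)}$, so $\lambda \le 0$. Thus
$\int_M ( |du|^2 + R u^2 ) \, d\mu \le \lambda \le 0$, which is \eqref{energy}.
Also
\[
|1 - \bar u| = \bigl| \, \|u\|_2 - \|\bar u\|_2 \, \bigr| \le \|u - \bar u\|_2 .
\]
Hence $\|u - 1\|_{\frac{2n}{n-2}} \le 2 \|u - \bar u\|_{\frac{2n}{n-2}}$, and
\eqref{spread} follows from (C) and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Rescale so that $\diam(M) = 1$. Assume that $-\epsilon \le K \le \Lambda$ with
$\epsilon \in (0,1]$, and that $\hA(M) \ne 0$. Then $n$ is divisible by four.
Let $C$ denote various constants depending only on $n$.

Apply Lemma \ref{eigen} with $\kappa = \epsilon$. We have
$0 \le S \le C(1+\Lambda)$ and $1 \le 2u^2 + 2(u-1)^2$, so
\begin{equation}
\int_M S \, d\mu \le 2 \int_M S u^2 \, d\mu + C(1+\Lambda) \|u-1\|_2^2
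\le C (1+\Lambda) \, \epsilon .
\end{equation}
In any orthonormal frame, $S$ is the sum of the nonnegative numbers
$K(e_i,e_j) + \epsilon$, $i \ne j$. Hence $-\epsilon \le K \le S$, and the
curvature tensor satisfies $|\Rm| \le C(S + \epsilon) \le C(1+\Lambda)$. The
Chern--Weil formula and (B) give
\begin{equation}
1 \le |\hA(M)| \le C \vol(M) \int_M |\Rm|^{n/2} \, d\mu
\le C (1+\Lambda)^{n/2} \, \epsilon .
\end{equation}
So any positive $c(n) < \min(1, 1/C)$ has the required property.
\end{proof}

\section{Proof of Proposition \ref{prop2}}

Multiplying $g_Z$ and $g_N$ by the same constant, we may assume that $Z$ has
$K \ge -1$. The same bound then holds for $g_Z + t^2 g_N$ and, by O'Neill's
formula, for $g_t$. Also $\diam(M, g_t) \le \diam(Z) + \diam(N)$. Thus the
constants in (B) and Lemma \ref{eigen} are independent of $t$. Put $n = \dim M$.
In this section a subscript $t$ refers to $g_t$, and $C$ denotes various positive
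constants independent of $t$.

Let $\pi : M \to Z/G$ be the projection. The distance in $M$ is
\[
d_t([z,x],[z',x']) = \min_{\gamma \in G}
\left( d_Z(z, \gamma z')^2 + t^2 d_N(x, \gamma x')^2 \right)^{1/2},
\]
so for all $m, m' \in M$,
\begin{equation} \label{dist}
0 \le d_t(m,m') - d_{Z/G}(\pi(m), \pi(m')) \le t \diam(N).
\end{equation}

Put $F = N/H$ and $k = \dim F$. If $z \in Z$ has stabilizer $H$, then the groups
$H_x = G_{(z,x)}$, $x \in N$, are conjugate in $G$. They therefore have the same
dimension and number of components, so every $H$-orbit in $N$ is principal. Thus
$F$ is a connected closed manifold, with a metric $g_F$ for which $N \to F$ is a
Riemannian submersion. It has $K \ge 0$ by O'Neill's formula, and $k > 0$ because
$H$ is not transitive.

For such a $z$ and small $r > 0$, let $B \subset Z$ be the exponential image of
the closed $r$-ball in the normal space to $Gz$ at $z$. Since $Gz$ is principal,
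$H$ fixes $B$ pointwise, and the closed $r$-neighborhood of $Gz$ is equivariantly
diffeomorphic to $B \times G/H$. Hence $(s, Hx) \mapsto [s,x]$ identifies
$B \times F$ with the preimage under $\pi$ of a closed $r$-ball in $Z/G$. We call
such a subset of $M$ a \emph{box}. The interiors of the boxes cover the part
$M^\circ$ of $M$ which lies over the principal orbits of $Z$. The nonprincipal
points of $Z$ form a finite union of submanifolds of positive codimension, so
$M - M^\circ$ has measure zero.

Let $\xi$ be a covector at a point $[s,x]$ of a box, and let $(\xi_Z, \xi_N)$ be
its pullback to $(s,x) \in Z \times N$. Then $\xi_N$ is the pullback to $N$ of
the restriction $\xi_F$ of $\xi$ to $\{s\} \times F$. Pullback by a Riemannian
submersion preserves the length of covectors, so
\begin{equation} \label{cometric}
|\xi|_t^2 = |\xi_Z|_{g_Z}^2 + t^{-2} |\xi_F|_{g_F}^2 .
\end{equation}

\begin{lemma} \label{box}
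Define $\rho_t$ by $\dvol_t = t^k \rho_t \, \dvol_1$.
\begin{enumerate}
\item[1.] As $t$ decreases to $0$, the functions $\rho_t$ increase on $M^\circ$
from $\rho_1 = 1$ to a continuous function $\rho_0$, and
$\int_{M^\circ} \rho_0 \, \dvol_1 < \infty$.
\item[2.] On each box, $t^2 R_t = R_F + O(t)$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The quadratic form $|\xi_F|^2$ has rank $k$. Let $a_1, \dots, a_k \in (0,1]$
be its nonzero eigenvalues relative to $|\xi|_1^2$. By \eqref{cometric},
\[
\rho_t = \prod_{i=1}^k \left( a_i + t^2 (1 - a_i) \right)^{-1/2},
\]
which increases to the continuous function $\rho_0 = (a_1 \cdots a_k)^{-1/2}$.
Now fix one box $U$. By \eqref{dist}, it contains a $g_t$-ball of radius $r$ for
every $t$. Then (B) gives
\[
\int_M \rho_t \, \dvol_1 \le C \int_U \rho_t \, \dvol_1
\le C \int_U \rho_0 \, \dvol_1 .
\]
The right side is finite because $U$ is compact. By monotone convergence,
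$\rho_0$ is integrable.

2. Use coordinates $s$ on $B$ and local coordinates $y$ on $F$. By
\eqref{cometric}, the inverse of the matrix of $g_t$ has the form
\[
\begin{pmatrix}
A(s) & P(s,y) \\ P(s,y)^{T} & Q(s,y) + t^{-2} g_F^{-1}(y)
\end{pmatrix},
\]
where $A$, $P$ and $Q$ are smooth and independent of $t$. The block $A$ is
positive definite. It does not depend on $y$, because the coordinates $s$ pull
back to functions of the $Z$-variable alone. Given $s_0 \in B$, substitute
$s = s_0 + t\sigma$. In the coordinates $(\sigma, y)$, the inverse of the matrix
of $t^{-2} g_t$ is
\[
\begin{pmatrix}
A & tP \\ tP^{T} & t^2 Q + g_F^{-1}
\end{pmatrix},
\]
evaluated at $(s_0 + t\sigma, y)$. This is smooth in $(t, s_0, \sigma, y)$ up to
$t = 0$, where it describes the product of a Euclidean metric with $g_F$. So its
scalar curvature at $\sigma = 0$, which is $t^2 R_t(s_0,y)$, extends smoothly to
$t = 0$ with value $R_F(y)$. The claim follows since the box is compact.
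\end{proof}

\noindent
{\bf Proof of 1.} The curvature and diameter bounds were noted above. Lemma
\ref{box} gives $\vol(M,g_t) \le C t^k$, which tends to zero. As $\pi$ is onto,
\eqref{dist} shows that $(M,g_t)$ converges to $Z/G$. \qed

\medskip
\noindent
{\bf Proof of 2.} Assume that $M$ is spin and $\hA(M) \ne 0$. Since
$n \ge k > 0$, we have $n \ge 4$. We reach a contradiction in each of two cases.

\medskip
\noindent
{\bf Case 1. $F$ is not flat.}

\smallskip
Apply Lemma \ref{eigen} to $g_t$ with $\kappa = 1$, and call the resulting
functions $u_t$ and $S_t$. By Lemma \ref{box}, the normalized measures satisfy
\begin{equation} \label{measures}
C^{-1} \, \dvol_1 \le d\mu_t \le C \rho_0 \, \dvol_1 .
\end{equation}

We first show that the mass of $u_t$ leaves every box $U = B \times F$. The
function $R_F$ is nonnegative and somewhere positive, so the lowest eigenvalue
$\lambda_F$ of $d^*d + R_F$ on $F$ is positive. Let $d_F$ denote the differential
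along $F$. On $U$, equation \eqref{cometric} and Lemma \ref{box} give
\[
|d_F u_t|_{g_F}^2 \le t^2 |du_t|_t^2 , \qquad R_F \le t^2 S_t + Ct .
\]
By \eqref{measures}, $\mu_t$ is comparable on $U$ to the product measure
$d\nu = ds \, \dvol_F$, uniformly in $t$. Applying the eigenvalue bound on each
fiber and then \eqref{energy}, we find
\begin{align}
\lambda_F \int_U u_t^2 \, d\nu
& \le \int_U \left( |d_F u_t|_{g_F}^2 + R_F u_t^2 \right) d\nu \\
& \le C t^2 \int_M \left( |du_t|_t^2 + S_t u_t^2 \right) d\mu_t
+ Ct \int_M u_t^2 \, d\mu_t \le Ct . \notag
\end{align}
Hence $\int_W u_t^2 \, d\mu_t \to 0$ as $t \to 0$, for every finite union $W$ of
boxes.

On the other hand, H\"older's inequality, \eqref{spread} and \eqref{measures}
give
\begin{equation} \label{tail}
\int_{M - W} u_t^2 \, d\mu_t
\le \|u_t\|_{\frac{2n}{n-2}}^2 \; \mu_t(M - W)^{2/n}
\le C \left( \int_{M^\circ - W} \rho_0 \, \dvol_1 \right)^{2/n},
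\end{equation}
where $C$ is independent of $W$ as well as $t$. Countably many boxes cover
$M^\circ$ and $\rho_0$ is integrable, so we can fix $W$ for which the right side
of \eqref{tail} is at most $\frac12$. Then $\int_M u_t^2 \, d\mu_t < 1$ for small
$t$. This contradicts $\|u_t\|_2 = 1$.

\medskip
\noindent
{\bf Case 2. $F$ is flat.}

\smallskip
By Bieberbach's theorem, there is a finite Riemannian covering $T \to F$ by a
flat $k$-torus. A component $N'$ of the fiber product $N \times_F T$ is a finite
cover of $N$ with a Riemannian submersion $N' \to T$. Pull back a parallel unit
$1$-form from $T$, and let $V$ be the dual vector field on $N'$.

The field $V$ is parallel. (This is an elementary instance of the splitting
theorem \cite{CG}.) Indeed, $V$ has unit length and is locally a gradient, so
Bochner's formula reads
\begin{equation} \label{bochner}
0 = |\nabla V|^2 + V(\Div V) + \Ric(V,V).
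\end{equation}
At a maximum or minimum of $\Div V$ the middle term is zero, so $\nabla V$, and
with it $\Div V$, vanishes there. Thus $\Div V$ is identically zero, and
\eqref{bochner} gives $\nabla V = 0$.

It follows that $V$ commutes with every Killing field $Y$ on $N'$. For $[Y,V]$ is
parallel, since isometries take parallel fields to parallel fields. Also
$[Y,V] = -\nabla_V Y$ is the gradient of $\langle Y, V \rangle$, since $\nabla Y$
is skew-symmetric. A parallel gradient field on a closed manifold is zero.

The composite $Z \times N' \to Z \times N \to (M, g_1)$ is a Riemannian
submersion of closed manifolds, and hence a fiber bundle. The connected
components of its fibers are the points of a connected finite cover $M'$ of $M$,
and $Z \times N' \to M'$ is a Riemannian submersion with connected fibers. Its
vertical spaces are spanned by the fields $(X_Z, X_{N'})$. Here $X$ runs over the
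Lie algebra of $G$, the field $X_Z$ is the corresponding Killing field on $Z$,
and $X_{N'}$ is the lift of the corresponding Killing field on $N$. The Killing
field $(0,V)$ commutes with all of these. Its flow therefore permutes the fibers
and descends to a one-parameter group of isometries of $M'$.

This group is nontrivial. Otherwise $(0,V)$ would be vertical at a point $(z,x')$
with $G_z = H$, so that $X_Z(z) = 0$ and $X_{N'}(x') = V(x')$ for some $X$. The
first equation puts $X$ in the Lie algebra of $H$. Then $X_{N'}$ projects to zero
in $T$, whereas $V$ projects to a unit vector.

The closure of this one-parameter group in the compact Lie group of isometries of
$M'$ is a nontrivial torus, and so contains a circle. As $M'$ is spin, (A) gives
$\hA(M') = 0$. But $\hA(M')$ is $\hA(M)$ times the degree of the covering, which
is a contradiction. \qed

\medskip
\noindent
{\bf Remark.} The spin condition entered only through (A). Without it, the same
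argument proves the following. If $F$ is not flat and $n \ge 3$, then for all
small $t$ the metric $g_t$ is conformal to one of positive scalar curvature. If
$F$ is flat, then a finite cover of $(M, g_1)$ has a nontrivial isometric circle
action.

\end{document}
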